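# Heavy Traffic Limit of Equilibria in Queueing Network Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study selfish routing in a network of exponential FIFO queues with arbitrary topology, any number of origins and one destination. At every node a customer sees all queue lengths and picks the next edge to minimize her expected remaining travel time, anticipating the choices of everyone else. We prove that Markov equilibria exist and that all of them are stable throughout the interior of the capacity region. Under a nondegeneracy condition, all equilibria also have the same steady state heavy traffic limit, an explicit exponential density on the cone generated by the critical cuts. In particular, the population multiplied by $1-\rho$ converges to a Gamma law whose shape $k$ is the dimension of this cone. Hence selfish routing is asymptotically optimal when the critical cut is unique, the tight bound on the heavy traffic price of anarchy is $k$, and Braess's paradox disappears to first order.

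## I. Introduction

Drivers and packets are increasingly routed on live congestion data. Such a system is both *stochastic* and *strategic*: queues fluctuate at random, and each user reacts to the fluctuations in her own interest. Hassin and Haviv [13] survey games of this kind. In a network, selfish reactions can do harm. Extra capacity can increase delay [5], [6], and some scheduling rules lead to unstable equilibria [21].

We consider the basic network game with full information. Every edge of a directed graph is a FIFO queue. Customers travel to a common destination and choose each edge after observing the current queue lengths. We ask whether equilibria use the full capacity of the network, and how much delay they produce.

The obstacle is that a customer's cost cannot be computed. Her delay downstream depends on later choices of other customers, which depend on their own forecasts. Equilibria need not be unique, and a single deviation may change the behavior of everyone else.

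We therefore pass to heavy traffic. We show that the queues collapse onto a low dimensional cone on which travel times are predictable. This determines the limiting steady state without computing any equilibrium.

The closest earlier work is that of Laws [17] and Kelly and Laws [15]. Using Brownian models, they argued that dynamic routing, including a form of shortest expected delay routing, pools the servers of a critical cut. For parallel queues this goes back to Foschini and Salz [10]. Kelly and Williams [16] study route choice in a Brownian motorway model, and Kang et al. [14] obtain a product form on a cone for proportionally fair sharing with fixed routes. The network arguments in [15]–[17] take the Brownian model as their starting point. They leave open whether it describes the queueing network when customers optimize.

Exact state-dependent equilibria have been analyzed in particular small networks [1], [5], [21]. Stability results for general stochastic networks concern prescribed rules [3], [24]. For *deterministic* queues, Cominetti, Correa and Olver [8] and Olver, Sering and Vargas Koch [19], [20] describe the long run behavior of equilibria, and Graf, Harks and Sering [11] study routing by current delays. Static games in heavy traffic are treated in [7]. We know of no earlier stability theorem or heavy traffic limit for state-dependent equilibria in a general stochastic network.

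We prove three things.

*(1) Stability.* Equilibria exist. In every equilibrium the mean population is $O(1/(1-\rho))$ at every load $\rho<1$.

*(2) An explicit heavy traffic limit.* The scaled stationary queue lengths of all equilibria converge to one law, which we give in closed form. Any number of cuts may be critical, and the graph may have cycles. The same holds for shortest expected delay routing based on current queue lengths. This establishes the pooling predicted in [15], [17] for single-destination networks with routing at every node.

*(3) Efficiency.* We determine the worst case price of anarchy in heavy traffic, and show that added capacity never increases the leading term of the mean delay.

Section II defines the game and treats stability. Section III gives the limit, Section IV its economic consequences, and Section V its limitations. All proofs are in the Appendix.

## II. Routing Game

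The network is a finite directed graph with node set $V\cup\{0\}$ and edge set $E$. Node $0$ is the destination. It has no outgoing edges and can be reached from every node. Parallel edges and cycles are allowed, but loops are not.

Customers arrive at $v\in V$ at the rings of a Poisson clock of rate $\lambda_v\ge0$. Edge $e=(v,w)$ is a FIFO queue with a Poisson clock of rate $\mu_e>0$. When this clock rings, the first customer in the queue, if any, moves to $w$. All clocks are independent. A customer who reaches $0$ leaves. A customer at any other node immediately joins an outgoing edge.

Let $Q(t)\in\mathbb Z_+^E$ be the vector of queue lengths and $N(t)=|Q(t)|$ the population, where $|\cdot|$ is the $\ell^1$ norm. We write $\lambda(S)$ and $\mu(F)$ for sums over sets of nodes and edges, and $S\to S'$ for the set of edges from $S$ to $S'$. For $S\subseteq V$, let $\mathrm{out}(S)$ and $\mathrm{in}(S)$ be the edges leaving and entering $S$. The *slack* of $S$ is
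$$\mathrm{sl}(S)=\mu(\mathrm{out}(S))-\lambda(S).$$
No policy is stable if some slack is negative, so we assume that all slacks are nonnegative. The total clock rate is then at most $\Lambda=2\mu(E)$. Constants denoted by $C$ depend only on the graph and on $\mu$.

### A. Nash Equilibrium

A *policy* $\sigma$ gives, for each node $v$ and each vector $q$ of queue lengths of the other customers, a distribution on the edges leaving $v$. Suppose that everyone but a tagged customer follows $\sigma$. Let $J(v,q)$ be the infimum, over all her strategies, of her expected remaining time when she is at $v$ and sees $q$.

**Definition 1.** A policy $\sigma$ is an **equilibrium** if following $\sigma$ attains $J(v,q)$ for every $v$ and $q$.

### B. Existence and Stability

Let $\eta$ be the minimum of all the rates $\mu_e$ and all the slacks of nonempty sets.

**Theorem 1.** *An equilibrium exists. If $\eta>0$, then under every equilibrium and from every initial state,*
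$$\limsup_{t\to\infty}\mathbb E\,N(t)^2\le C/\eta^2 .$$
*Consequently $Q$ has a stationary distribution, and every stationary distribution satisfies the same bound.*

## III. Heavy Traffic Limit

Call $S\subseteq V$ *critical* if $\mathrm{sl}(S)=0$. From now on $\lambda$ is fixed and has a nonempty critical set, and slacks refer to this $\lambda$. We consider arrival rates
$$\lambda^\varepsilon=\lambda-\varepsilon\theta\ge0,\qquad\varepsilon\downarrow0,$$
where $\theta(S)>0$ for every nonempty critical $S$. The choice $\theta=\lambda$ corresponds to load $\rho=1-\varepsilon$.

A *feasible flow* is a vector $0\le f\le\mu$ with net outflow $\lambda_v$ at every $v\in V$. One exists by the max-flow min-cut theorem. The following condition is in force from here on.

**Assumption A.** Every node has a path to $0$ each of whose edges carries positive flow in some feasible flow.

The assumption excludes nodes that cannot carry traffic to the destination at full load. It holds whenever all $\lambda_v$ are positive.

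### A. The Cone of Critical Cuts

**Definition 2.** The **cut cone** $K\subset\mathbb R^V$ is the convex cone generated by the indicators $\mathbf 1_S$ of the critical sets. Its dimension is denoted by $k$. For $D\in\mathbb R^V$ we put $D_0=0$ and
$$q^D_e=\mu_e(D_v-D_w)^+,\qquad e=(v,w).$$

For $D\in K$, the number $D_v$ is the delay from $v$ to the destination when the queues are held at $q^D$.

Call an edge *saturated* if $f_e=\mu_e$ in every feasible flow, *unused* if $f_e=0$ in every feasible flow, and *free* otherwise. A *cluster* is a connected component of the undirected graph of free edges. The next lemma is a form of the Picard–Queyranne description of minimum cuts [22].

**Lemma 2.** *The cone $K$ consists of the vectors $D$ with $D_v=D_w$ on free edges, $D_v\ge D_w$ on saturated edges, and $D_v\le D_w$ on unused edges $(v,w)$. Some $D^*\in K$ satisfies all these inequalities strictly. Hence $k$ is the number of clusters that do not contain $0$.*

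### B. State Space Collapse

From any initial state, every equilibrium reaches the set $\{q^D:D\in K\}$ in linear time, up to a small relative error.

**Theorem 3.** *There is $T<\infty$ such that for every $\delta>0$ there is $c>0$ with the following property. Let $\varepsilon\le c$ and $r\ge1/c$. Take any equilibrium for $\lambda^\varepsilon$ and any initial state with $N(0)\le r$. Then, with probability at least $1-e^{-cr}$, there is $D\in K$ such that*

1. *$|Q(t)/r-q^D|\le\delta$ for all $t\in[Tr/2,Tr]$;*
2. *$Q_e(Tr)=0$ for every edge $e=(v,w)$ with $D_w-D_v>\delta$.*

The proof works outward from the destination. At each stage, one more group of nodes acquires a delay that stays constant in every possible continuation, including those that follow a deviation. Customers further upstream can then rely on that delay.

### C. The Limit Distribution

**Theorem 4.** *For each $\varepsilon$, take any equilibrium for $\lambda^\varepsilon$, and let $Q^\varepsilon$ have any of its stationary distributions. Then $\varepsilon Q^\varepsilon$ converges in distribution to $q^D$, and the means converge, where $D$ has density proportional to*
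$$\exp\Big(-\sum_{v\in V}\theta_vD_v\Big)$$
*with respect to $k$-dimensional Lebesgue measure on $K$.*

For example, take two routes $s\to a\to0$ and $s\to b\to0$, with unit service rates and arrivals at rate $2\rho$ at $s$. Then $K=\{0\le D_a,D_b\le D_s\}$ and $k=3$. In the limit $D_s$ is Gamma with shape 3 and rate 2. Given $D_s$, the delays $D_a$ and $D_b$ are independent and uniform on $[0,D_s]$.

The exponential form reflects the skew symmetry condition of Harrison and Williams [12], [23]. The example has four facets in three dimensions, so $K$ need not be a simple polyhedron. We prove the uniqueness statement that we need directly.

Define the *snapshot rule* as follows: at each node, join the first edge of a path to $0$ that minimizes $\sum_e(q_e+1)/\mu_e$.

**Proposition 5.** *The stability bound of Theorem 1, and Theorems 3 and 4, also hold for the snapshot rule.*

## IV. Delay, Efficiency and Capacity

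In this section $\theta=\lambda$ and $\rho=1-\varepsilon$. We write $N_\rho$ for the stationary population in an arbitrary equilibrium.

### A. Delay

**Corollary 6.** *As $\rho\to1$, $(1-\rho)N_\rho$ converges in distribution to the Gamma law with shape $k$ and rate $1$, and $(1-\rho)\mathbb EN_\rho\to k$.*

By Little's law, the mean travel time is asymptotic to $k/((1-\rho)\lambda(V))$. In the example above the mean population is asymptotic to $3/(1-\rho)$, whereas routing by a fair coin gives $4\rho/(1-\rho)$.

### B. Efficiency

Let $N_\rho^{opt}$ be the infimum of the long run mean population over all routing policies, including centralized ones.

**Theorem 7.** *We have $\limsup_{\rho\to1}\mathbb EN_\rho/N^{opt}_\rho\le k$. In particular, if there is only one nonempty critical set, every equilibrium is asymptotically optimal. For each $k$, no smaller constant is valid for all networks whose cut cone has dimension $k$.*

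### C. Capacity

Calvert, Solomon and Ziedins [5] showed that Braess's paradox can occur under state-dependent routing. In heavy traffic it can affect only lower order terms.

**Proposition 8.** *Add edges or increase service rates, keeping the nodes and arrival rates fixed. Let $N'_\rho$ be the stationary population in any equilibrium of the new network. Then $\lim_{\rho\to1}\mathbb EN'_\rho/\mathbb EN_\rho$ exists and is at most $1$.*

## V. Discussion and Conclusions

The equilibria of the routing game have no known description, but their heavy traffic behavior is determined by the critical cuts alone. By Proposition 5, it is also the behavior of customers who simply take current queue lengths as their forecast. Three questions remain.

*Several destinations.* Our proofs use one delay per node and ordinary cuts. They do not cover the generalized cut constraints of [15], [17].

*General service times.* The exponential limit comes from identity (8) below, which matches the covariance of the Poisson clocks to the geometry of the cone. Other variances will in general break this identity.

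*Rates and degenerate networks.* Theorem 3 is proved by compactness, so we obtain no rate of convergence. When Assumption A fails, Theorem 1 still applies, but we have not identified the limit.

## References

[1] H. Afimeimounga, W. Solomon, and I. Ziedins. User equilibria for a parallel queueing system with state dependent routing. *Queueing Systems*, 66, 2010.

[2] M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. *Queueing Systems*, 30, 1998.

[3] M. Bramson. Stability of join the shortest queue networks. *Ann. Appl. Probab.*, 21, 2011.

[4] A. Braverman, J. G. Dai, and M. Miyazawa. Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. *Stochastic Systems*, 7, 2017.

[5] B. Calvert, W. Solomon, and I. Ziedins. Braess's paradox in a queueing network with state-dependent routing. *J. Appl. Probab.*, 34, 1997.

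[6] J. E. Cohen and F. P. Kelly. A paradox of congestion in a queuing network. *J. Appl. Probab.*, 27, 1990.

[7] R. Colini-Baldeschi, R. Cominetti, P. Mertikopoulos, and M. Scarsini. When is selfish routing bad? The price of anarchy in light and heavy traffic. *Operations Research*, 68, 2020.

[8] R. Cominetti, J. Correa, and N. Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. *Operations Research*, 70, 2022.

[9] J. G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. *Ann. Appl. Probab.*, 5, 1995.

[10] G. J. Foschini and J. Salz. A basic dynamic routing problem and diffusion. *IEEE Trans. Commun.*, 26, 1978.

[11] L. Graf, T. Harks, and L. Sering. Dynamic flows with adaptive route choice. *Math. Program.*, 183, 2020.

[12] J. M. Harrison and R. J. Williams. Multidimensional reflected Brownian motions having exponential stationary distributions. *Ann. Probab.*, 15, 1987.

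[13] R. Hassin and M. Haviv. *To Queue or Not to Queue*. Kluwer, 2003.

[14] W. N. Kang, F. P. Kelly, N. H. Lee, and R. J. Williams. State space collapse and diffusion approximation for a network operating under a fair bandwidth sharing policy. *Ann. Appl. Probab.*, 19, 2009.

[15] F. P. Kelly and C. N. Laws. Dynamic routing in open queueing networks: Brownian models, cut constraints and resource pooling. *Queueing Systems*, 13, 1993.

[16] F. P. Kelly and R. J. Williams. Heavy traffic on a controlled motorway. arXiv:1002.4591, 2010.

[17] C. N. Laws. Resource pooling in queueing networks with dynamic routing. *Adv. Appl. Probab.*, 24, 1992.

[18] J. Moser. On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.*, 14, 1961.

[19] N. Olver, L. Sering, and L. Vargas Koch. Continuity, uniqueness and long-term behavior of Nash flows over time. arXiv:2111.06877, 2021.

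[20] N. Olver, L. Sering, and L. Vargas Koch. Convergence of approximate and packet routing equilibria to Nash flows over time. *FOCS*, 2023. arXiv:2402.04935.

[21] A. K. Parlaktürk and S. Kumar. Self-interested routing in queueing networks. *Management Science*, 50, 2004.

[22] J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. *Math. Program. Study*, 13, 1980.

[23] R. J. Williams. Reflected Brownian motion with skew symmetric data in a polyhedral domain. *Probab. Theory Related Fields*, 75, 1987.

[24] Q. Xie and L. Jin. Stabilizing queuing networks with model data-independent control. *IEEE Trans. Control Netw. Syst.*, 9, 2022.

## Appendix: Proofs of Theorems

### A. Proof of Theorem 1

**Existence.** Put $C_0=0$. For each $v\in V$, fix an edge $e=(v,w)$ that starts a path to $0$ with the fewest edges, and put $C_v=1/\mu_e+C_w(1+\Lambda/\mu_e)$. Consider the pairs $(\sigma,U)$, where $\sigma$ is a policy and $0\le U(v,q)\le C_v(1+|q|)$. They form a convex set that is compact in the product topology. For any edge $e=(v,w)$ let
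$$U_e(q)=(q_e+1)/\mu_e+\mathbb E\,U(w,q'),$$
where $q'$ is the state seen at $w$ by a customer who joins $e$ in state $q$ while the others follow $\sigma$.

The number $|q'|-|q|$ is at most the number of arrivals during her stay on $e$. That number has mean at most $\Lambda(q_e+1)/\mu_e$, and its law does not depend on $\sigma$. So $U_e(q)$ is continuous in $(\sigma,U)$ by dominated convergence, and its minimum over the edges leaving $v$ is at most $C_v(1+|q|)$. The Kakutani–Fan–Glicksberg theorem gives a pair such that $U(v,q)$ equals this minimum and $\sigma$ uses only minimizing edges.

Iterating this equation and using $U\ge0$ shows that following $\sigma$ costs at most $U$. Now take any strategy with finite expected time. Then $U(v,q)$ is at most the expected time spent on its first $j$ edges plus the expected value of $U$ after $j$ edges. This last value is eventually zero. It is also dominated by $C(1+|q|+\text{arrivals before she leaves})$, which is integrable by Wald's identity. So the strategy costs at least $U$. Hence $U=J$ and $\sigma$ is an equilibrium.

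**Stability.** Let $\ell_v(q)$ be the minimum of $\sum_{e\in P}q_e$ over paths $P$ from $v$ to $0$.

**Lemma 9.** *There is $\kappa$, depending only on the graph and $\mu$, such that if an equilibrium uses $e=(v,w)$ in state $q$, then*
$$\max\{q_e,\ell_w(q)\}\le\kappa(1+\ell_v(q)).\tag{1}$$

*Proof.* Suppose the customer follows a fixed path $e_1,e_2,\dots$, and let $t_i$ be her expected time on the first $i$ edges. Each ring adds at most one customer to a queue, so $t_i\le t_{i-1}+(q_{e_i}+\Lambda t_{i-1}+1)/\mu_{e_i}$. Thus $J(v,q)\le C(1+\ell_v(q))$.

If she joins $e$, then every customer now on $e$, or on an edge that she visits later, is served before she leaves. This takes at least $\max\{q_e,\ell_w(q)\}$ rings. By Wald's identity, the expected number of rings during her stay is at most $\Lambda J(v,q)$. ∎

**Lemma 10.** *Suppose all choices satisfy (1). Let $\Delta\ge1$ be an integer such that, on every subinterval of $[0,t]$, the number of rings of each clock is within $\Delta$ of its mean. Then*
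$$N(t)\le(N(0)-\eta t)^++C\Delta .$$

*Proof.* Let $m=|E|$ and $G(u)=N(u)+\eta u$. Put $a_j=\Gamma^{2j}\Delta$ and $b_j=\Gamma a_j$. Here $\Gamma>3m^2$ is an integer, depending only on $m$ and $\kappa$, so large that $a_{j+1}-1>\kappa(1+mb_j)$. *Event times* are $0$, $t$ and the ring times.

We construct event times $t=u_0\ge u_1\ge\cdots$ and edge sets $\emptyset=H_0\subset H_1\subset\cdots$ with $|H_j|=j$. Each edge of $H_j$ will start a path to $0$ inside $H_j$, and will hold at most $a_j$ customers at time $u_j$.

Given $H_j\ne E$, let $Z$ consist of $0$ and the tails of edges of $H_j$. Let $\partial H_j$ be the set of edges outside $H_j$ with head in $Z$. Let $u_{j+1}$ be the largest event time $u\le u_j$ at which one of the following holds:

- (a) $Q_e(u)\ge b_j$ for some $e\in H_j$;
- (b) $Q_e(u)\le a_{j+1}$ for some $e\in\partial H_j$;
- (c) $u=0$.

Every path to $0$ from outside $Z$ uses an edge of $\partial H_j$. So by (1), during $(u_{j+1},u_j]$ customers at nodes of $Z$ join only edges of $H_j$. On this interval the population outside $H_j$ therefore increases only by external arrivals to $S=V\setminus Z$, and it decreases at every ring of $\partial H_j$.

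Moreover $\mu(\partial H_j)-\lambda(S)\ge\eta$. Indeed, $\partial H_j\supseteq\mathrm{out}(S)$ if $S\neq\emptyset$, and $\partial H_j=E\setminus H_j\ne\emptyset$ otherwise. There are at most $2m$ clocks, so
$$G(u_j)\le G(u_{j+1})-\sum_{e\in H_j}Q_e(u_{j+1})+3ma_j .$$
Summing over the stages gives
$$G(t)\le G(u_{j+1})-\sum_{e\in H_j}Q_e(u_{j+1})+3m^2a_j .$$

If (a) holds at $u_{j+1}$, we stop, and $G(u_{j+1})>G(t)$. Otherwise, if (b) holds, we add that edge to $H_j$ and continue. Otherwise we stop with $G(t)\le N(0)+C\Delta$. If we reach $H_m=E$, then $N(u_m)\le ma_m$, and so $N(t)\le C\Delta$.

After a stop of type (a), restart the construction from the strictly earlier time $u_{j+1}$. There are finitely many event times. So we find $t^*\le t$ with $G(t)\le G(t^*)$ and either $G(t^*)\le N(0)+C\Delta$ or $N(t^*)\le C\Delta$. Both cases give the claim. ∎

Cut time into blocks of length $b/\eta^2$, where $b\ge\min_e\mu_e^2$. Let $X_i$ be $\eta N$ at the start of block $i$. Lemma 10 gives
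$$X_{i+1}\le(X_i-b)^++\xi_i,$$
and $\eta N\le X_i+\xi_i$ throughout block $i$. The $\xi_i$ are i.i.d., and $\|\xi_i\|_8\le C\sqrt b$ by Doob's inequality. Fix $b$, independently of $\eta$, so that $\mathbb E\xi_i\le b/2$.

Let $S_l$ be a sum of $l$ of the variables $\xi_i-b$. Then
$$\mathbb E(S_l^+)^2\le\frac{\mathbb E|S_l-\mathbb ES_l|^8}{(lb/2)^6}\le \frac{C}{l^2},$$
and in the same way $\mathbb E((X_0+S_l)^+)^2\to0$. Unrolling the recursion gives $\limsup_i\mathbb EX_i^2\le2\mathbb E\xi_0^2+2\sum_l\mathbb E(S_l^+)^2\le C$. This proves the bound.

The time averaged laws of $Q$ are therefore tight, and their limit points are stationary. For any stationary law, apply the bound to $\min\{N^2,R\}$, integrate over the initial state using Fatou's lemma, and let $R\to\infty$. ∎

### B. Proof of Lemma 2

By averaging feasible flows, fix one, $f$, with $0<f_e<\mu_e$ on all free edges. We use this $f$ in the rest of the Appendix. For $e=(v,w)$, its residual graph has an arc from $v$ to $w$ if $f_e<\mu_e$, and an arc from $w$ to $v$ if $f_e>0$. Since
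$$\mathrm{sl}(S)=\sum_{e\in\mathrm{out}(S)}(\mu_e-f_e)+\sum_{e\in\mathrm{in}(S)}f_e,\tag{2}$$
a set $S\subseteq V$ is critical exactly when no residual arc leaves it.

The conditions of the lemma say that $D$ is nondecreasing along residual arcs, so they hold on $K$. Conversely, suppose $D$ satisfies them. By Assumption A every node is reachable from $0$ in the residual graph, so $D\ge0$. Each set $\{D>s\}$ with $s\ge0$ is critical, and hence $D\in K$.

Let $e=(v,w)$ be saturated. There is no residual path from $v$ to $w$, since otherwise $f_e$ could be decreased. The set of nodes reachable from $v$ thus excludes $w$, and therefore also $0$. It is a critical set that contains $v$ but not $w$. For an unused edge, the same argument applies with $v$ and $w$ exchanged. Take $D^*$ to be the sum of the indicators of all critical sets. ∎

### C. Proof of Theorem 3

We use fluid limits in the manner of [2], [9], but we include paths on which some customers deviate.

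**Fluid paths.** An *admissible sequence* consists of numbers $r_n\to\infty$ and $\varepsilon_n\to0$, equilibria $\sigma^n$ for $\lambda^{\varepsilon_n}$, and one deterministic sample path for each $n$. We divide both time and customer counts by $r_n$, and require that:

- the scaled initial population is at most $1$;
- the scaled clocks converge, uniformly on compact sets, to $\lambda_vt$ and $\mu_et$;
- the number of choices outside the support of $\sigma^n$ is bounded in $n$.

Along a subsequence, the scaled queue lengths, cumulative entries and cumulative departures converge uniformly on compact sets to Lipschitz functions $q_e$, $x_e$ and $y_e$. We call the limit a *fluid path*. For almost every $t$,
$$q_e'=x_e'-y_e',\qquad 0\le y_e'\le\mu_e,\qquad\sum_{e\in\mathrm{out}(v)}x_e'=\lambda_v+\sum_{e\in\mathrm{in}(v)}y_e' .$$
Also $y_e'=\mu_e$ if $q_e(t)>0$, and $q_e'=0$ if $q_e(t)=0$. In the latter case we call $e$ *empty* at $t$.

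A customer who joins $e$ at scaled times tending to $t$ leaves it at scaled times tending to
$$\Phi_e(t)=t+q_e(t)/\mu_e .$$
The function $\Phi_e$ is nondecreasing. For a path $P$, let $\Phi_P$ be the composition of these functions along $P$.

A *continuation after $t$* is any fluid path that agrees with the given one on $[0,t]$. We say that $e$ is *chosen at $t$* if, in some admissible sequence converging to the fluid path, customers join $e$ at scaled times $t_n\to t$ by choices in the support of $\sigma^n$. If $x_e'(t)>0$, then $e$ is chosen at $t$.

**Random continuations.** Take a convergent admissible sequence, and decisions at a node $v$ at scaled times $t_n\to t$. Define the *forecast* of such a decision as $t_n+J_n/r_n$, where $J_n$ is the value $J$ under $\sigma^n$ in the state that the customer sees.

Keep the past, and continue from $t_n$ with fresh clocks and the policy $\sigma^n$. The deciding customer either follows $\sigma^n$ or follows a fixed path. Let $\mathcal G_n$ be the event that each fresh scaled clock stays within $r_n^{-1/4}$ of its mean for scaled time $r_n^{1/4}$. We remove from $\mathcal G_n$ the null event that a customer following $\sigma^n$ chooses outside its support. Kolmogorov's inequality gives $\mathbb P(\mathcal G_n)\to1$.

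Any selection of one outcome from each $\mathcal G_n$ is an admissible sequence, and its limits are continuations after $t$. So a limiting bound that holds for every such selection holds uniformly on $\mathcal G_n$, up to $o(1)$.

Let the customer follow a path $P$ from $v$ to $0$. Her scaled travel time is bounded in $L^2$, by induction along $P$ as in Lemma 9. The complement of $\mathcal G_n$ therefore contributes $o(1)$ to its mean, and
$$\limsup_n\,(\text{forecast})\le\sup\{\Phi_P(t):\text{continuations after }t\}.\tag{3}$$

**Frozen paths.** Let $S$ be critical and $Z=(V\cup\{0\})\setminus S$. Let $D\in K$ be equal to its maximum $h$ on all of $S$. A fluid path is *$(S,D)$-frozen at $t_0$* if, in every continuation after $t_0$ and for all $t\ge t_0$,
$$q_e(t)\ge q^D_e\ \text{ for all }e,\quad\text{with equality if both ends of }e\text{ are in }Z .$$
Every continuation after $t_0$ is then also $(S,D)$-frozen at $t_0$. Two facts hold in these continuations at all times $u\ge t_0$.

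**(L)** A customer who is at a node $w$ at time $u$ leaves the network no earlier than $u+D_w$ in the limit. Indeed, her walk contains the edges of a simple path to $0$, and each such edge $(v',w')$ takes at least $D_{v'}-D_{w'}$.

**(U)** Each $w\in Z$ has a fixed path $P_w$ with $\Phi_{P_w}(u)=u+D_w$. Take a path to $0$ on which $f>0$. It stays in $Z$ by (2), and $D$ is nonincreasing along it.

When $S\neq\emptyset$, define for $t\ge t_0$
$$M(t)=\min_{e=(v,w)\in\mathrm{out}(S)}\big(q_e(t)/\mu_e+D_w\big)\ \ge h .$$
Let $F(t)$ be the set of minimizing edges. Let $B(t)$ be the set of nodes of $S$ from which the tail of an edge of $F(t)$ can be reached inside $S$ along edges empty at $t$. It includes those tails. Let $H(t)$ consist of $F(t)$ and the empty edges with both ends in $B(t)$.

**Lemma 11.** *Let a fluid path be $(S,D)$-frozen at $t_0$, and let $e=(v,w)$ be chosen at $t\ge t_0$.*

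*(a) If $v\in Z$, then $D_w\le D_v$.*

*(b) If $v\in B(t)$, then $e\in H(t)$.*

*Proof.* Continue at random after the choice of $e$, with everyone following $\sigma^n$. Let $X_n$ be the scaled time at which the customer who chose $e$ leaves the network. Since $\sigma^n$ is an equilibrium, $\mathbb EX_n$ equals her forecast.

(a) By (3) and (U), $\mathbb EX_n\le t+D_v+o(1)$. By (L), $X_n\ge t+D_w-o(1)$ on $\mathcal G_n$.

(b) Suppose $e\notin H(t)$, and put $a=t+M(t)$. Let $\gamma$ be the least positive value of $q_{e'}(t)/\mu_{e'}$ over $e'\in E$, or $1$ if there is none.

*Step 1: she leaves at time $a$.* Consider any customer who is at a node of $S$ at time $t$ or later. Let $e^*=(v^*,w^*)$ be the first edge of $\mathrm{out}(S)$ that this customer then joins, at time $u^*\ge t$. By (L), the limiting exit time is at least
$$\Phi_{e^*}(u^*)+D_{w^*}\ \ge\ \Phi_{e^*}(t)+D_{w^*}\ \ge\ a.\tag{4}$$
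On the other hand, apply (3) to a path from $v$ made of empty edges, an edge of $F(t)$, and a path from (U). This gives $\mathbb EX_n\le a+o(1)$. Hence $X_n\to a$ in probability.

*Step 2: few customers have a forecast close to $a$.* Let $\mathcal C_n(\delta)$ be the set of customers who make a decision at a node of $S$ during $(t_n,t+\gamma]$ with forecast at most $a+\delta$. Put $Y_n(\delta)=|\mathcal C_n(\delta)|/r_n$. This variable is bounded on $\mathcal G_n$ and bounded in $L^2$.

Let $X_n^i$ be the scaled exit time of customer $i$. The strong Markov property at her first such decision gives
$$\mathbb E\,\frac1{r_n}\sum_{i\in\mathcal C_n(\delta)}(X_n^i-a)\le\delta\,\mathbb EY_n(\delta).$$
On $\mathcal G_n$, all these exit times are at least $a-o(1)$ by (4). Each exit needs a ring, so at most $(2\Lambda\delta+o(1))r_n$ of them are below $a+2\delta$. The left side is thus at least $2\delta(\mathbb EY_n(\delta)-2\Lambda\delta)-o(1)$. Therefore
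$$\limsup_n\mathbb EY_n(\delta)\le4\Lambda\delta .$$

By Markov's inequality, for each fixed $j_0$ we have $Y_n(4^{-j})\le16\Lambda2^{-j}$ for all $1\le j\le j_0$ with probability at least $3/4-o(1)$. By a diagonal argument we can select outcomes in $\mathcal G_n$ such that
$$X_n\to a,\qquad\lim_{\delta\downarrow0}\limsup_nY_n(\delta)=0.\tag{5}$$
Pass to a convergent subsequence. The rest of the proof concerns this admissible sequence and its limit.

*Step 3: a best exit from $S$ stays available.* For the customer who chose $e$, we may assume that $e^*$ and the set of edges she uses before it do not depend on $n$, and that $u^*$ converges. By (4) and (5), $e^*\in F(t)$, and $\Phi_{e^*}+D_{w^*}=a$ on $[t,u^*]$.

Since $e\notin H(t)$, we have $e\ne e^*$. Her walk from $v$ to $v^*$ therefore starts with $e$ and stays in $S$. If all its edges were empty at $t$, then $w\in B(t)$ and $e\in H(t)$. So she crosses an edge that is nonempty at $t$, and $u^*\ge t+\gamma$. Hence
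$$\Phi_{e^*}(u)+D_{w^*}=a\qquad\text{for all }u\in[t,t+\gamma].$$

*Step 4: contradiction.* Let $R$ be the set of nodes that can reach $v^*$ inside $S$ along edges that are empty throughout $[t,t+\gamma]$. It contains $v^*$. Fix $\delta>0$. By (3), (U) and Step 3, for large $n$ every customer who decides at a node of $R$ during $(t_n,t+\gamma]$ belongs to $\mathcal C_n(\delta)$. By (5), only $o(r_n)$ distinct customers do so.

It follows that $\lambda(R)=0$. It also follows that every edge entering $R$ is empty throughout $[t,t+\gamma]$, because a nonempty edge would deliver order $r_n$ distinct customers. By the definition of $R$, there is then no edge from $S\setminus R$ to $R$. By (2), $f$ vanishes on $Z\to R$. Thus $R$ has no supply and no inflow under $f$, while $f_{e^*}=\mu_{e^*}>0$ leaves it. This is impossible. ∎

Let $c_0$ be the minimum of the rates $\mu_e$ and the positive slacks.

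**Lemma 12.** *There is $T_0$ such that every fluid path is $(\emptyset,D)$-frozen, for some $D\in K$, at a time at most $T_0$.*

*Proof. First stage.* At time $t$, let $Z$ be the set of nodes with an empty path to $0$, including $0$, and let $S=V\setminus Z$. By (1), an edge chosen at $t$ with tail in $Z$ is empty and has its head in $Z$. All edges of $\mathrm{out}(S)$ are nonempty. Flow balance gives, for almost every $t$,
$$|q|'=-\mathrm{sl}(S)-\mu(\text{nonempty edges with both ends in }Z).\tag{6}$$
So $|q|$ is nonincreasing on every fluid path.

If $S'$ is critical, the mass on the edges with at least one end in $S'$ has derivative at least $\lambda(S')-\mu(\mathrm{out}(S'))=0$. We conclude:

**(M)** For every critical $S'$, the mass on the edges with no end in $S'$ is nonincreasing on every fluid path.

Since $|q(0)|\le1$, the right side of (6) vanishes at some $t_0\le1/c_0+1$. At that time $S$ is critical and the edges inside $Z$ are empty. By (M), the path is $(S,0)$-frozen at $t_0$.

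*Inductive stage.* Suppose the path is $(S,D)$-frozen at $t_0$ with $S\ne\emptyset$. For almost every $t>t_0$, each $e\in F=F(t)$ has $q_e'=\mu_eM'$. This holds because the nonnegative function $q_e/\mu_e+D_w-M$ vanishes at $t$.

Write $B=B(t)$. Let $F_1$ be the set of nonempty edges with head in $B$ and tail in $B\cup Z$. All edges from $S\setminus B$ to $B$ are nonempty. Summing flow balance over $B$ and using Lemma 11(b),
$$\sum_{e\in F}x_e'\ge\lambda(B)+\mu(S\setminus B\to B)+\mu(F_1).$$
Since $S$ is critical, $\mathrm{sl}(S\setminus B)=\lambda(B)+\mu(S\setminus B\to B)-\mu(B\to Z)$. Subtracting $\sum_{e\in F}y_e'\le\mu(F)$ gives
$$\mu(F)\,M'\ \ge\ \mathrm{sl}(S\setminus B)+\mu(F_1)+\mu\big((B\to Z)\setminus F\big).\tag{7}$$

Thus $M$ is nondecreasing in every continuation after $t_0$. Also $M'\ge c_0/\mu(E)$ unless all three terms on the right vanish. Since $h\le M\le h+1/c_0$, they all vanish at some time $t_1\le t_0+\mu(E)/c_0^2+1$.

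Put $S'=S\setminus B(t_1)$ and $D'=D+(M(t_1)-h)\mathbf 1_S$. Then $S'$ is critical, $D'\in K$, and $D'$ equals its maximum on $S'$. In every continuation after $t_1$, monotonicity of $M$ gives $q(t)\ge q^{D'}$ for $t\ge t_1$. At time $t_1$ equality holds on all edges with no end in $S'$, because the last two terms of (7) vanish. By (M), this equality persists. So the path is $(S',D')$-frozen at $t_1$.

Since $S'$ is a proper subset of $S$, at most $|V|$ such stages are needed. ∎

**Completion of the proof.** Take $T=2T_0+2$. We claim that there is $\beta>0$ for which the following holds whenever $\varepsilon\le\beta$ and $r\ge1/\beta$. Conclusions 1 and 2 are true on every sample path whose choices lie in the support of the equilibrium and whose clocks stay within $\beta r$ of their means on $[0,Tr]$.

Otherwise, take counterexamples with $\beta\to0$, and extend them beyond $Tr$ with evenly spaced rings and choices in the support. This gives an admissible sequence. By Lemma 12, a subsequence converges to a fluid path with $q(t)=q^D$ for all $t\ge T_0$. So conclusion 1 holds with this $D$ for large $n$.

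Suppose conclusion 2 fails for an edge $e=(v,w)$ along a further subsequence. Then $D_w>D_v$, so $q^D_e=0$ and $\Phi_e(u)<T$ for all $u<T$. A customer present on $e$ at scaled time $T$ must therefore have joined it at a time tending to $T$. So $e$ is chosen at $T$, which contradicts Lemma 11(a). This proves the claim.

The exponential maximal inequality for Poisson processes now gives the theorem. ∎

### D. Proof of Theorem 4

We derive a basic adjoint relationship for any limit point, following the approach of [4], and then show that it determines the limit.

**Coordinates.** Identify $\mathbb R^k$ with the vectors that are constant on clusters and vanish on the cluster of $0$. Regard $\lambda$ and $\theta$ as elements of $\mathbb R^k$ by summing over each cluster.

Let $E_1$ and $E_0$ be the sets of saturated and unused edges. For $e=(v,w)$ define $n_e\in\mathbb R^k$ by $n_e\cdot D=D_v-D_w$ if $e\in E_1$, and by $n_e\cdot D=D_w-D_v$ if $e\in E_0$. By Lemma 2, $K=\{x:n_e\cdot x\ge0\text{ for all }e\in E_0\cup E_1\}$, and $n_e\cdot D^*>0$. Flow balance for $f$ gives $\lambda=\sum_{e\in E_1}\mu_en_e$.

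For a cluster $U$ not containing $0$, let $W_U(q)$ be the total queue on the edges with tail in $U$. Define a $k\times k$ matrix $L$ by
$$(L\xi)_U=\sum_{e\in E_1\text{ with tail in }U}\mu_e\,n_e\cdot\xi .$$
Since $D^*\ge0$, no saturated edge has its tail in the cluster of $0$. So for $D\in K$ we have $W(q^D)=LD$ and $|W(q^D)|=|q^D|=\lambda\cdot D$. Applying $\lambda=\sum_{E_1}\mu_en_e$ to the vector $(\xi_U^2)$ yields
$$\xi\cdot L\xi=\frac12\sum_U\lambda_U\xi_U^2+\frac12\sum_{e\in E_1}\mu_e(n_e\cdot\xi)^2 .\tag{8}$$
By Assumption A, this is positive for $\xi\ne0$. Hence $L$ is invertible, and $A=(L^{-1})^{\mathsf T}$ satisfies $\xi\cdot A\xi>0$ for $\xi\ne0$.

Put $X^\varepsilon=\varepsilon L^{-1}W(Q^\varepsilon)$. For the rates $\lambda^\varepsilon$, the quantity $\eta$ is at least a constant times $\varepsilon$. By Theorem 1, $\varepsilon Q^\varepsilon$ and $X^\varepsilon$ are bounded in $L^2$.

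**Lemma 13.** *Fix $R,\delta>0$. Outside an event of probability $o(\varepsilon)$, if $\varepsilon|W(Q^\varepsilon)|\le R$, then there is $D\in K$ such that $|\varepsilon Q^\varepsilon-q^D|\le\delta$, and $Q_e^\varepsilon=0$ for all $e\in E_0$ with $n_e\cdot D>\delta$.*

*Proof.* Take a two-sided stationary process with $Q(0)=Q^\varepsilon$. Let $r_j=2^jR/\varepsilon$ for $j\ge1$. Whenever $N(-Tr_j)\le r_j$, apply Theorem 3 on $[-Tr_j,0]$ with accuracy $\delta'=\min\{1/8,\delta/(2R)\}$. The probability that any of these applications fails is at most $\sum_je^{-cr_j}=o(\varepsilon)$.

Suppose none fails and $|W(Q(0))|\le R/\varepsilon$. If $N(-Tr_{j+1})\le r_{j+1}$, then $Q(-Tr_j)$ and $Q(0)$ are both within $\delta'r_{j+1}$ of the same vector $r_{j+1}q^D$. Since $|q^D|=|W(q^D)|$,
$$N(-Tr_j)\le|W(Q(0))|+2\delta'r_{j+1}\le r_j .$$
By stationarity, $N(-Tr_j)\le r_j$ holds for some $j$ almost surely. By downward induction it holds for $j=1$. The conclusion of Theorem 3 for $r_1$, with $D$ multiplied by $2R$, is the claim. ∎

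**The basic adjoint relationship.** For $e\in E_1$ let $I_e$ be the event $Q^\varepsilon_e=0$. For $e\in E_0$ let $I_e$ be the event $Q_e^\varepsilon>0$. Define measures
$$\nu_e^\varepsilon(\cdot)=\varepsilon^{-1}\mu_e\,\mathbb P(I_e,\ X^\varepsilon\in\cdot).$$

Whatever the routing choice, an arrival to cluster $U$ increases $W_U$ by one. A service changes $W$ by $-n_e$ if $e\in E_1$, by $n_e$ if $e\in E_0$, and not at all if $e$ is free. The stationary mean drift of $D^*\cdot W$ is zero, so
$$\sum_e(n_e\cdot D^*)\,\nu_e^\varepsilon(\mathbb R^k)=\theta\cdot D^* .$$
The measures $\nu_e^\varepsilon$ therefore have bounded mass. Pass to a subsequence along which the law of $X^\varepsilon$ converges weakly to some $\pi$, and each $\nu^\varepsilon_e$ converges vaguely to some $\nu_e$.

In Lemma 13 we have $|X^\varepsilon-D|=O(\delta)$, and $n_e\cdot D=O(\delta)$ on $I_e$. Since the exceptional probability is $o(\varepsilon)$, the measure $\nu_e$ is supported on $K\cap\{n_e\cdot x=0\}$. By the same lemma and tightness, $\pi$ is supported on $K$, and $\varepsilon Q^\varepsilon-q^{X^\varepsilon}\to0$ in probability.

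Let $g\in C_c^\infty(\mathbb R^k)$. The stationary mean drift of $g(X^\varepsilon)$ is zero. Expand it to second order and divide by $\varepsilon^2$. The gradient of $g(X^\varepsilon)$ with respect to $W$ is $\varepsilon A\nabla g$, so the first order terms are
$$-\mathbb E\,\theta\cdot A\nabla g(X^\varepsilon)+\sum_e\int n_e\cdot A\nabla g\,d\nu_e^\varepsilon .$$
In the second order terms the events $I_e$ are negligible, since $\mathbb P(I_e)=O(\varepsilon)$. By (8), the limiting second order operator has symbol $A\xi\cdot LA\xi=\xi\cdot A\xi$. The remainder is $O(\varepsilon)$. Hence
$$\int\mathcal Lg\,d\pi+\sum_e\int n_e\cdot A\nabla g\,d\nu_e=0,\qquad\mathcal Lg=e^{\theta\cdot x}\operatorname{div}\big(e^{-\theta\cdot x}A\nabla g\big).\tag{9}$$

Since $\theta$ is positive on the nonzero generators of $K$, the function $e^{-\theta\cdot x}$ is integrable on $K$.

**Lemma 14.** *Let $\pi$ be a probability measure on $K$, and let $\nu_e$ be finite measures on $K\cap\{n_e\cdot x=0\}$. If (9) holds for all $g\in C_c^\infty(\mathbb R^k)$, then $\pi$ has density proportional to $e^{-\theta\cdot x}$ on $K$.*

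*Proof. Step 1: $\pi$ does not charge the boundary.* Take $g(x)=s^2\chi(x)\phi(n_e\cdot x/s)$, where $\chi$ and $\phi$ are smooth with compact support and $\phi''(0)=1$. As $s\to0$, $\nabla g\to0$ uniformly. Also $\mathcal Lg$ converges boundedly to $(n_e\cdot An_e)\,\chi\,\mathbf 1\{n_e\cdot x=0\}$. So (9) gives $\pi(\partial K)=0$.

By interior elliptic regularity, $\pi$ has a density $ue^{-\theta\cdot x}$. Here $u\ge0$ is smooth in the interior of $K$ and satisfies $\operatorname{div}(e^{-\theta\cdot x}A^{\mathsf T}\nabla u)=0$ there.

*Step 2: $u$ is smooth up to the facets.* Let $\Sigma$ be the union of the faces of codimension at least two. Take a small ball centered at a point of $\partial K\setminus\Sigma$, and let $n$ be the inner normal there. Every $n_e$ that vanishes on this facet is a multiple of $n$. So $\int\mathcal Lg\,d\pi=0$ for all $g$ supported in the ball with $n\cdot A\nabla g=0$ on the facet.

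After a linear change of variables, the symmetric part of $A$ is the identity, and $K$ is locally $\{x_k\ge0\}$. We work in a smaller ball in these coordinates. Now $\mathcal Lg=\Delta g-b\cdot\nabla g$ for a constant vector $b$, where $\Delta$ is the Laplacian. Substitute $g=e^{b\cdot x/2}G$, and let $p$ be $e^{b\cdot x/2}$ times the density of $\pi$. With $c=b\cdot b/4$ we obtain
$$\int_{x_k>0}p\,(\Delta-c)G=0\quad\text{whenever }(\partial_k+\mathcal T)G=0\text{ on }\{x_k=0\}.$$
Here $\mathcal T=\tau\cdot\nabla+\beta$ has constant coefficients, and $\tau_k=0$.

For a test function $\phi$ on the ball, let $\phi^o$ be $\phi$ minus its reflection in $\{x_k=0\}$. Define a distribution by
$$\psi(\phi)=\int_{x_k>0}p\,(\partial_k-\mathcal T)\phi^o .$$
The function $G=(\partial_k-\mathcal T)\phi^o$ satisfies the boundary condition, because $(\partial_k^2-\mathcal T^2)\phi^o$ is odd in $x_k$. Hence $(\Delta-c)\psi=0$, and $\psi$ is smooth on the whole ball.

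On the upper half of the ball, $-\partial_kp+\tau\cdot\nabla p-\beta p=\psi$. This is a linear ordinary differential equation along lines transversal to the facet. Integrating it from an interior hyperplane shows that $p$, and so $u$, extends smoothly to the facet near the center.

Return to the original coordinates. A function $g$ with $n\cdot A\nabla g=0$ on the facet can have arbitrary smooth values there. Green's formula therefore gives $n\cdot A^{\mathsf T}\nabla u=0$ on $\partial K\setminus\Sigma$. Consequently
$$\int_K\nabla u\cdot A\nabla\phi\;e^{-\theta\cdot x}dx=0\tag{10}$$
for every Lipschitz $\phi$ whose support is compact and disjoint from $\Sigma$.

*Step 3: $u$ is constant.* We use a logarithmic test function, as in Moser [18]. Put $z=\log(1+u)$, and take $\phi=\chi^2/(1+u)$ in (10), where $\chi$ is a Lipschitz cutoff. This gives
$$\int_K\chi^2\,\nabla z\cdot A\nabla z\;e^{-\theta\cdot x}dx=2\int_K\chi\,\nabla z\cdot A\nabla\chi\;e^{-\theta\cdot x}dx .$$
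By positivity of $A$ and the Cauchy–Schwarz inequality, there is a constant $C_A$ such that
$$\int_K\chi^2\|\nabla z\|^2e^{-\theta\cdot x}dx\le C_A\int_K\|\nabla\chi\|^2e^{-\theta\cdot x}dx .$$

Take $\chi=\chi_1\chi_2$. The factor $\chi_1$ equals $1$ on the ball of radius $R$, vanishes outside the ball of radius $2R$, and has gradient at most $1/R$. The factor $\chi_2$ vanishes within distance $s^2$ of $\Sigma$, equals $1$ beyond distance $s$, and is linear in the logarithm of the distance in between. If $\Sigma$ is empty, $\chi_2=1$.

Within a fixed ball, the $t$-neighborhood of $\Sigma$ has volume $O(t^2)$. So for fixed $R$, the gradient of $\chi_2$ contributes $O(1/\log(1/s))$ to the right side. Let $s\to0$ and then $R\to\infty$. The right side tends to zero, so $\nabla z=0$ in the interior of $K$. ∎

Every limit point of the laws of $X^\varepsilon$ is therefore the law of $D$ in Theorem 4. Hence $\varepsilon Q^\varepsilon$ converges in distribution to $q^D$. The means converge because of the $L^2$ bound. ∎

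### E. Proof of Proposition 5

The equilibrium property entered the preceding proofs only through Lemmas 9 and 11. Inequality (1) is immediate for the snapshot rule.

An edge $(v,w)$ chosen at $t$ under this rule starts a path that minimizes the length $\sum_eq_e(t)/\mu_e$. On a frozen fluid path, every path from $w$ has length at least $D_w$, and each $v\in Z$ has a path of length $D_v$. This gives Lemma 11(a).

For $v\in B(t)$ the minimum length is $M(t)$. A path that attains it first leaves $S$ through $F(t)$, and uses only empty edges before that. This gives Lemma 11(b). ∎

### F. Proof of Corollary 6

We have $|q^D|=\lambda\cdot D$. The volume of $K\cap\{\lambda\cdot D\le s\}$ is a constant times $s^k$. By Theorem 4, $\lambda\cdot D$ therefore has density proportional to $s^{k-1}e^{-s}$. ∎

### G. Proof of Theorem 7

Let $S$ be a nonempty critical set, and consider any policy. The population on the edges with tail in $S$ increases at every external arrival to $S$. It decreases only at rings of $\mathrm{out}(S)$, and then by at most one. So it dominates an M/M/1 queue with load $\rho$, and $N_\rho^{opt}\ge\rho/(1-\rho)$. Corollary 6 gives the upper bound. If there is only one nonempty critical set, then $k=1$.

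For tightness let $V=\{1,\dots,k\}$. Give node $i$ an edge to $0$ of rate $\mu_i=\lambda_i$, where $\mu_i=1$ for $i<k$ and $\mu_k=M>1$. Add an edge of rate $1$ from each $i<k$ to $k$. Assumption A holds. The nonempty critical sets are those containing $k$, so the cut cone has dimension $k$.

Now route independently at random, so that the edge from $i$ to $0$ has spare capacity
$$s_i=\varepsilon\sqrt{\mu_i}\,\frac{M+k-1}{\sqrt M+k-1}.$$
This sends flow $s_i-\varepsilon=O(\varepsilon)$ from each $i<k$ to $k$, and this flow is nonnegative. By Jackson's formula, $\varepsilon$ times the mean population tends to $(\sqrt M+k-1)^2/(M+k-1)$. This tends to $1$ as $M\to\infty$, whereas $\varepsilon\,\mathbb EN_\rho\to k$ for every $M$. ∎

### H. Proof of Proposition 8

Old feasible flows remain feasible, so Assumption A persists. No slack decreases, so every critical set of the new network is critical in the old one. The new cut cone thus has dimension $k'\le k$. If $k'\ge1$, Corollary 6 shows that the ratio tends to $k'/k$. If $k'=0$, then $\mathbb EN_\rho'$ stays bounded by Theorem 1, and the ratio tends to $0$. ∎
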